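\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\oR}{\overline R}
\newcommand{\urho}{\underline\rho}
\newcommand{\orho}{\overline\rho}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Convergence to the critical measure for finite-range zero-range processes with sitewise disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the supercriticality criterion of Bahadoran, Mountford, Ravishankar and Saada from nearest-neighbour jumps to all finite-range kernels with a drift, under a sharp growth condition on the initial configuration. We also show that their convexity assumption, which was expected to be removable, is superfluous above the critical density and necessary at it.
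\end{abstract}

\section{Introduction}

This section describes the problem and the results in words; definitions are in Section \ref{sec:results}. In an asymmetric zero-range process with sitewise disorder, particles on $\Z$ drift to the right and leave each site at a rate that depends on the site and on its occupation number. When the rates are bounded, slow sites limit the current. There is then a largest product invariant measure $\mu_c$, associated with a critical density $\rho_c$. We ask which deterministic initial configurations are attracted to $\mu_c$.

For queues in tandem, Andjel, Ferrari, Guiol and Landim \cite{afgl} proved convergence when the lower density $\urho$ of particles to the left of the origin exceeds $\rho_c$. Bahadoran, Mountford, Ravishankar and Saada \cite{b1,b2} proved that $\urho\ge\rho_c$ is necessary and sufficient for nearest-neighbour kernels. They assumed that $\rho_c<\infty$, that slow sites are not too sparse, and that the flux satisfies a weak convexity condition (H). In \cite{b2} they expressed the expectation that the last two assumptions are artefacts of the proof. Using the hydrodynamic limit of \cite{b3}, they later removed (H) for configurations that have an asymptotic density \cite{b4}, still with nearest-neighbour jumps. For longer jumps the known results, surveyed in \cite{b5}, are an upper bound by $\mu_c$ \cite{fs,b2} and a counterexample \cite{b1} built from very high isolated piles.

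We obtain the following results.
\begin{itemize}
\item[(i)] High piles are the only obstruction. The criterion holds for every finite-range kernel with positive drift when the initial occupation numbers grow sublinearly. No growth condition is needed if jumps to the right have length one; for all other kernels, sublinearity cannot be relaxed. The value $\rho_c=\infty$ is allowed.
\item[(ii)] Condition (H) is not needed when $\urho>\rho_c$, nor for time averages. But whenever it fails, there is a bounded configuration with $\urho=\rho_c$ from which the process does not converge to $\mu_c$. So the expectation in \cite{b2} about (H) is false, even for nearest-neighbour jumps.
\item[(iii)] The other expectation in \cite{b2} is correct: for nearest-neighbour jumps, sufficiency holds however sparse the slow sites are.
\end{itemize}

The nearest-neighbour proofs use the fact that particles can be kept in order. We replace it by two tools. The first is a stability estimate for Green potentials. It plays the role of the macroscopic stability of Bramson and Mountford \cite{brm}, and is proved with the instruction stacks of Diaconis and Fulton \cite{df}, used as in \cite{rs}, and a particle version of the filling scheme \cite{rost}. It gives a hydrodynamic limit through monotone schemes \cite{bs}; see \cite{rez} for Hamilton--Jacobi limits of monotone growth models. The second tool shows that a small number of missing particles cannot stay together for long. It combines annihilation of discrepancies, as in \cite{brm}, with nonlinearity of the flux, which also drives \cite{bm,b4}.

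\section{Notation and results}\label{sec:results}

Let $\N=\{0,1,\dots\}$. Fix $c\in(0,1)$, an environment $\alpha\in(c,1]^\Z$, and a nondecreasing function $g$ with $g(0)=0<g(1)$ and $g(\infty):=\lim g=1$. Let $p$ be a probability measure on $\Z\cap[-D,D]\setminus\{0\}$ whose support generates the group $\Z$, and assume
\[
m:=\sum_z zp(z)>0 .
\]
In the process $(\eta_t)$, a particle jumps from $x$ to $y$ at rate $\alpha(x)g(\eta(x))p(y-x)$. This is an attractive Feller process on $(\N\cup\{\infty\})^\Z$; see \cite{b2}. The initial configuration $\eta_0$ belongs to $\N^\Z$.

For $z\in[0,1)$, let $R(z)$ be the mean of the law on $\N$ with weights proportional to $z^n/(g(1)\cdots g(n))$. For $\lambda\le c$, let $\mu_\lambda$ be the product of these laws with $z=\lambda/\alpha(x)$ at site $x$. The measures $\mu_\lambda$ are invariant and stochastically increasing in $\lambda$, and $\alpha(x)g(\eta(x))$ has mean $\lambda$ under $\mu_\lambda$. Our assumptions on the environment are those of \cite{b1}:
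\begin{gather}
\oR(\lambda):=\lim_{n\to\infty}\frac1n\sum_{x=-n}^0R\Big(\frac\lambda{\alpha(x)}\Big)\quad\text{exists for all }\lambda<c,\label{average}\\
\text{there are sites }x_n\downarrow-\infty\text{ with }x_{n+1}/x_n\to1\text{ and }\alpha(x_n)\to c.\label{dense}
\end{gather}
Both hold almost surely for an ergodic environment with essential infimum $c$.

We have $\oR(\lambda)=\int R(\lambda/a)\,Q(da)$, where $Q$ is any limit point of the empirical laws of $\alpha$. Hence $\oR$ is analytic on $[0,c)$. It is not affine on any interval: otherwise its Taylor series at $0$ would force $R$ to be linear, whereas $R(1-)=\infty$. Also $\oR'\ge1$, since $R'(z)=\mathrm{Var}(n)/z\ge\mathrm{Cov}(n,g(n))/z=1$. Put $\rho_c=\oR(c-)\in(0,\infty]$ and
\[
f(\rho)=0\ \ (\rho\le0),\qquad f(\rho)=m\oR^{-1}(\rho)\ \ (0\le\rho<\rho_c),\qquad f(\rho)=mc\ \ (\rho\ge\rho_c).
\]
The flux $f$ is nondecreasing and $m$-Lipschitz. Let $f^*(v)=\sup_{\rho\ge0}[f(\rho)-v\rho]$. We use the following condition, which for $\rho_c<\infty$ is equivalent to condition (H) of \cite{b1,b2}.

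\medskip\noindent
(H) Either $\rho_c=\infty$, or the infimum $\displaystyle v_0:=\inf_{0\le\rho<\rho_c}\frac{mc-f(\rho)}{\rho_c-\rho}$ is not attained.
\medskip

Let $\urho$ and $\orho$ be the lower and upper limits of $n^{-1}\sum_{x=-n}^0\eta_0(x)$. Our growth condition is:

\medskip\noindent
(G) Either $p(z)=0$ for all $z\ge2$, or $\eta_0(x)=o(|x|)$ as $x\to-\infty$.
\medskip

We write $\eta_t\Rightarrow\mu_c$ for convergence in distribution. We say that time averages converge if $t^{-1}\int_0^t\mathrm{Law}(\eta_s)\,ds$ converges weakly to $\mu_c$.

\begin{theorem}\label{th:main}
Assume \eqref{average}, \eqref{dense} and (G).
\begin{itemize}
\item[(a)] Time averages converge if and only if $\urho\ge\rho_c$.
\item[(b)] Under (H), $\eta_t\Rightarrow\mu_c$ if and only if $\urho\ge\rho_c$.
\item[(c)] With or without (H), $\eta_t\Rightarrow\mu_c$ if $\urho>\rho_c$ or if $\urho=\orho=\rho_c$.
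\end{itemize}
The necessity statements do not require (G).
\end{theorem}

A configuration with a finite asymptotic density on the left satisfies (G) automatically. So, for every kernel and every $g$ as above, it is attracted to $\mu_c$ exactly when this density is at least $\rho_c$. Our next result shows that (H) and (G) are sharp.

\begin{theorem}\label{th:sharp}
Assume \eqref{average}, \eqref{dense} and $\rho_c<\infty$.
\begin{itemize}
\item[(a)] If (H) fails, there is a bounded $\eta_0$ with $\urho=\rho_c$ for which $\eta_t\not\Rightarrow\mu_c$.
\item[(b)] If $p(z)>0$ for some $z\ge2$, then for every $\kappa>0$ there is $\eta_0$ with $\urho=\rho_c$ and $\limsup_{x\to-\infty}\eta_0(x)/|x|\le\kappa$ for which time averages do not converge.
\end{itemize}
\end{theorem}

Thus, when $\rho_c<\infty$, the domain of attraction of $\mu_c$ equals $\{\urho\ge\rho_c\}$ if and only if (H) holds and $p(z)=0$ for all $z\ge2$.

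Condition (H) can fail. Take $c=g(1)=1/4$, $g(n)=1$ for $n\ge2$, and $\alpha=1$ except at the sites $-n^2$, along which $\alpha$ tends to $c$. Then $\oR(\lambda)/\lambda=4/[(1-\lambda)(1+3\lambda)]$ has negative derivative at $c$. Hence the ratio defining $v_0$ is smaller at $\rho=0$ than in the limit $\rho\uparrow\rho_c$, and its infimum is attained.

\begin{theorem}\label{th:sparse}
Let $p$ be nearest-neighbour. Assume \eqref{average} and, instead of \eqref{dense}, only
\begin{equation}\label{sparse}
\liminf_{x\to-\infty}\alpha(x)=c .
\end{equation}
Then $\eta_t\Rightarrow\mu_c$ if $\urho>\rho_c$, or if $\urho\ge\rho_c$ and (H) holds.
\end{theorem}

Some questions remain open. We do not remove \eqref{dense} for general kernels. We also give no criterion for configurations that violate (G), or for those with $\urho=\rho_c<\orho$ when (H) fails.

We use the following upper bound from \cite[Theorem 2.1]{b2}. Suppose that $\liminf\alpha=c$ almost surely along the walk with kernel $p(-\cdot)$, from every starting point; by \eqref{hit} below this follows from \eqref{sparse}. Then, for every $\eta_0$ and every bounded local nondecreasing function $F$,
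\begin{equation}\label{upper}
\limsup_{t\to\infty}\Exp F(\eta_t)\le\int F\,d\mu_c .
\end{equation}
In particular, $\eta_t(x)$ is tight for each $x$. Necessity in Theorem \ref{th:main} is proved in Section \ref{sec:nec}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}. The lower bounds are proved in Section \ref{sec:lower}.

\section{Preliminaries}

Throughout, $N$ is a large parameter, $\ell=\log^2N$ and $V=2D^2>m$. The letter $\Lambda$ denotes an arbitrary fixed constant. A configuration is \emph{$N$-bounded} if it has at most $\Lambda N$ particles, all in $[-\Lambda N,\Lambda N]$; estimates are uniform over such configurations. We write $|\eta|$ for the number of particles, and w.h.p.\ for ``with probability tending to one''. Random error terms are understood in probability. Integer parts are often omitted.

\subsection{Harris construction}

Each site has a rate one Poisson clock. Every ring carries a uniform mark in $(0,1)$ and a step with law $p$. At a ring at $x$, a particle makes this step if the mark is at most $\alpha(x)g(\eta(x))$. Unless otherwise stated, all processes use the same rings; this preserves order.

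For two processes $\eta$ and $\xi$, we call the particles of $(\xi-\eta)^+$ \emph{holes} and those of $(\eta-\xi)^+$ \emph{extras}, both of $\eta$ relative to $\xi$. These discrepancies make independent steps with law $p$, and a hole and an extra annihilate when they meet.

Let $u(x,t)$ be the number of jumps from $x$ up to time $t$. Let $\Gamma(x,t)$ be the net number of jumps from $(-\infty,x]$ to $(x,\infty)$. Put
\[
\phi(x,t)=\Exp[\alpha(x)g(\eta_t(x))],\qquad\text{so that}\qquad \Exp u(x,t)=\int_0^t\phi(x,s)\,ds .
\]

\begin{lemma}\label{lem:rate}
(i) For coupled processes and $k\ge1$,
\[
\Prob(\eta_t(x)<\xi_t(x)\le k)\le C_k\int_t^{t+1}\Exp[g(\xi_s(x))-g(\eta_s(x))]^+ds .
\]
(ii) Assume \eqref{sparse}. If $\liminf_t\phi(x,t)\ge c$ for all $x$, then $\eta_t\Rightarrow\mu_c$. If $\liminf_tt^{-1}\Exp u(x,t)\ge c$ for all $x$, then time averages converge.
\end{lemma}

\begin{proof}
(i) With probability at least $1/C_k$, during $[t,t+1]$ the site $x$ rings $k$ times with marks below $cg(1)$, and no other site within distance $D$ rings. On the event in question, a hole then jumps from $x$. The integral bounds the expected number of such jumps.

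(ii) Let $\nu$ be a limit point of the laws, or of their averages. By \eqref{upper}, $\nu\le\mu_c$. By the Feller property, the process started from $\nu$ has $\phi\ge c$ at all sites and times. Couple it below a stationary process with law $\mu_c$. The integrals in (i) then vanish, so the two processes agree at time $0$.
\end{proof}

All our hypotheses are shift invariant, so it will suffice to check (ii) at $x=0$.

\subsection{Finite propagation}

\begin{lemma}\label{lem:local}
Suppose two initial configurations agree on $[a,b]$ and the two environments agree on $(-\infty,b]$. Then w.h.p.\ the processes agree on $[a+Vt+\ell,b-\ell]$ for all $t\le\Lambda N$.
\end{lemma}

\begin{proof}
Discrepancies coming from the left stay behind a front that advances by at most $D$ at rate $D$. Those coming from the right need a ring in $(b,b+D]$ to enter, so there are $O(N)$ of them. Each has probability at most $Ce^{-\ell/C}$ of ever moving a distance $\ell$ to the left.
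\end{proof}

\subsection{Currents}

Let $G(z)$ be the expected number of visits to $z$ of the $p$-walk started at $0$. We use the standard renewal estimate for walks with bounded steps:
\begin{equation}\label{green}
|mG(z)-\mathbf 1_{\{z\ge0\}}|\le Ce^{-|z|/C}.
\end{equation}
Moreover $G\le G(0)$. The probability of hitting a distant site on the right tends to $1/(mG(0))$. This limit equals $1$ if $p(z)=0$ for all $z\ge2$, and is smaller than $1$ otherwise.

Let $\check X$ be the walk with kernel $p(-\cdot)$, and $E_x$ its expectation from $x$. The strong Markov property, applied along a well-separated subset of $A$, gives the following. For every $\eps>0$ there is $J_0$ such that, if $A\subset[x-b,x]$ and $|A|\ge J_0$, then
\begin{equation}\label{hit}
P_x(\check X\text{ hits }A\text{ before leaving }[x-b,x+J_0])\ge1-\eps .
\end{equation}

Write $\bar u=\Exp u(\cdot,t)$. Mass balance reads $\bar u(x)=\sum_zp(z)\bar u(x-z)+\Exp(\eta_0-\eta_t)(x)$. For the stopping times $T$ used below, it follows that
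\begin{equation}\label{balance}
\bar u(x)=E_x\bar u(\check X_T)+E_x\sum_{k<T}\Exp(\eta_0-\eta_t)(\check X_k).
\end{equation}
We have $\bar u(y)\le\alpha(y)t$. Hence, if $\check X$ started at $x$ hits $\{\alpha\le c+\eps\}$ before leaving an interval $I$ with probability at least $1-\eps$, then
\begin{equation}\label{neck}
\Exp u(x,t)\le(c+2\eps)t+G(0)\sum_{y\in I}\Exp\eta_0(y).
\end{equation}

The \emph{potential} of a finite configuration is
\[
U^\eta(x)=m\sum_y\eta(y)G(x-y).
\]
It is a smoothed count of the particles to the left of $x$. For any stopping time $T$, with $U^\eta(\check X_\infty)=0$,
\begin{equation}\label{riesz}
U^\eta(x)=E_xU^\eta(\check X_T)+mE_x\sum_{k<T}\eta(\check X_k).
\end{equation}
In particular, $U^\eta$ attains its maximum on the support of $\eta$.

Call a site \emph{clean} if at most $\sqrt N$ particles lie within distance $\ell$ of it. For an $N$-bounded configuration, every interval of length $N^{2/3}$ contains a clean site. At a clean site, $U^\eta$ equals the number of particles to the left, up to $o(N)$.

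If $\eta_0$ is $N$-bounded, then w.h.p.
\begin{equation}\label{mart}
|U^{\eta_t}(x)+mu(x,t)-U^{\eta_0}(x)|\le N^{2/3}\qquad\text{for all }t\ge0,\ |x|\le\Lambda N.
\end{equation}
To see this, let each particle follow its own walk, and let $Y$ be the total number of visits of these walks to $x$. The expression in \eqref{mart} is the conditional expectation of $m(Y-\Exp Y)$ given the past. Now $Y$ is a sum of at most $\Lambda N$ independent variables with uniformly geometric tails. By Doob's inequality, the supremum over $t$ has eighth moment $O(N^4)$, and a union bound over $x$ gives \eqref{mart}. The same proof applies to any rule that moves the particles along their walks without looking ahead.

\begin{proposition}\label{prop:stab}
Let $\eta_0$ and $\xi_0$ be $N$-bounded. There is a coupling under which, w.h.p., for all $t\ge0$ and $|x|\le\Lambda N$,
\[
U^{\eta_t}(x)-U^{\xi_t}(x)\le\max_{y:\,\eta_0(y)>0}\big[U^{\eta_0}(y)-U^{\xi_0}(y)\big]^++4N^{2/3}.
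\]
\end{proposition}

\begin{proof}
Keep the rings and marks, but take the steps from independent stacks $(Z^x_k)_{k\ge1}$ of variables with law $p$. For $w:\Z\to\N$, let
\[
\xi[w](x)=\xi_0(x)-w(x)+\sum_y\#\{k\le w(y):y+Z^y_k=x\}.
\]
If $w\le w'$ and $w(x)=w'(x)$, then $\xi[w](x)\le\xi[w'](x)$.

Release the particles of $\xi_0$ one at a time. Each follows unused stack entries until it is at a site $x$ where fewer than $\eta_0(x)$ particles have settled, and settles there. It may instead escape to $+\infty$. Let $w(x)<\infty$ be the number of entries used at $x$, and $\xi'=\xi[w]$ the settled configuration. Then $\xi'\le\eta_0$, and $w=0$ on the support of $\eta_0-\xi'$. By \eqref{mart} for this procedure, $|U^{\xi'}+mw-U^{\xi_0}|\le N^{2/3}$. Since $U^{\eta_0-\xi'}$ is maximal on the support of $\eta_0-\xi'$, we get
\[
U^{\eta_0}-U^{\xi_0}+mw\le U^{\eta_0-\xi'}+N^{2/3}\le\max_{y:\,\eta_0(y)>0}\big[U^{\eta_0}(y)-U^{\xi_0}(y)\big]^++2N^{2/3}.
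\]

Now run $(\xi_t)$ with the original stacks, and $(\eta_t)$ with the entries $Z^x_{w(x)+k}$, $k\ge1$. The latter are unexplored, so both processes have the right law. We claim that $u^\xi\le w+u^\eta$ at all times. Indeed, if this holds just before a ring at $x$, with equality at $x$, then
\[
\xi_t(x)=\xi[u^\xi](x)\le\xi[w+u^\eta](x)=\eta_t(x)-\eta_0(x)+\xi'(x)\le\eta_t(x).
\]
So $\xi$ cannot jump at this ring unless $\eta$ does. It remains to apply \eqref{mart} to both processes.
\end{proof}

We record some facts about a stationary process $(\xi_t)$ with law $\mu_\lambda$, $\lambda<c$. Its marginals have uniformly exponential tails, so w.h.p.\ $\xi_t(x)\le\ell$ for all $|x|,t\le\Lambda N$. For each $t\le\Lambda N$, uniformly in $-\Lambda N\le x\le\sqrt N$,
\begin{equation}\label{lln}
\sum_{x<y\le0}\xi_t(y)=\oR(\lambda)|x|+o(N),\qquad\Gamma(x,t)=m\lambda t+o(N),\qquad u(x,t)=\lambda t+o(N).
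\end{equation}
The first relation follows from independence and \eqref{average}. For the second, $\Gamma(x,t)-\Gamma(x',t)=o(N)$ by conservation of mass, while the average of $\Gamma(\cdot,t)$ over $N$ consecutive sites has mean $m\lambda t$ and variance $O(N)$. The third follows from the second, \eqref{mart} and Lemma \ref{lem:local}.

\subsection{Hydrodynamic limits}

For a bounded, Lipschitz, nonincreasing $\psi:\R\to\R$, let $H(y,s)=S_s\psi(y)$ be the viscosity solution of
\[
\partial_sH=f(-\partial_yH),\qquad H(\cdot,0)=\psi .
\]
We use the following standard facts \cite{cl}. The function $H$ is Lipschitz, nonincreasing in $y$, and solves the equation almost everywhere. It obeys the comparison principle, and $H(y,s)$ depends only on the restriction of $\psi$ to $[y-Vs,y]$. The equation gives $0\le\partial_sH\le mc$ and, for $v\ge0$,
\begin{equation}\label{line}
s\longmapsto H(y+vs,s)-sf^*(v)\quad\text{is nonincreasing.}
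\end{equation}

For an $N$-bounded initial configuration, define the height
\[
h^N(x,s)=N^{-1}\big(|\eta_0|-U^{\eta_{sN}}(x)\big),\qquad x\in\Z .
\]
By \eqref{mart}, $h^N(x,s)=h^N(x,0)+mu(x,sN)/N+o(1)$.

\begin{proposition}\label{prop:hydro}
Assume \eqref{average} and \eqref{dense}. If $h^N(x,0)\ge\psi(x/N)-o(1)$ uniformly in $x$, then
\[
h^N(x,s)\ge S_s\psi(x/N)-o(1)
\]
uniformly for $-\Lambda N\le x\le N^{1/3}$ and bounded $s$. The same holds with both inequalities reversed. Assumption \eqref{dense} is not needed if $\psi$ has Lipschitz constant less than $\rho_c$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local} we may replace $\alpha(x)$ by $\alpha(-x)$ for $x>\sqrt N$. Then \eqref{lln} and the density of slow sites hold on both sides of the origin. We prove the bounds locally uniformly in $x/N$.

Fix $\delta,\eps>0$, $\lambda<c$ and a site $x$. Choose an interval $I$ with clean endpoints within $N^{2/3}$ of $x-(V\delta+\eps)N$ and $x+\eps N$. On $I$, the potential $U^{\eta_0}$ equals that of $\eta_0\mathbf 1_I$ plus a constant, up to $o(N)$. For $|z-x|\le\eps N/2$, Lemma \ref{lem:local} shows that $u(z,\delta N)$ is unchanged if $\eta_0$ is replaced by $\eta_0\mathbf 1_I$.

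Apply Proposition \ref{prop:stab}, in both orders, to $\eta_0\mathbf 1_I$ and $\xi_0\mathbf 1_I$, where $\xi_0$ has law $\mu_\lambda$. The positive part there is immaterial, since both potentials are $o(N)$ at the left end of $I$. With \eqref{mart} and \eqref{lln} we obtain
\[
\min_{y\in I}\Big\{h^N(y,0)+\oR(\lambda)\frac{y-z}N\Big\}-o(1)\le h^N(z,\delta)-m\lambda\delta\le\max_{y\in I}\Big\{h^N(y,0)+\oR(\lambda)\frac{y-z}N\Big\}+o(1).
\]
Also $h^N(z,\delta)\ge h^N(z,0)-o(1)$.

Next, apply \eqref{riesz} at time $\delta N$, stopping $\check X$ on $\{\alpha\le c+\eps\}$ or when it leaves $[z-\eps N,z+\eps N]$. The value $u(y,\delta N)$ is at most the number of marks below $\alpha(y)$ at $y$. So \eqref{dense} and \eqref{hit} give
\[
h^N(z,\delta)\le\max_{|y-z|\le2\eps N}h^N(y,0)+m(c+2\eps)\delta+o(1).
\]

Let $\eps\to0$. We conclude that a lower bound $\psi$ at time $0$ gives the lower bound $T^-_\delta\psi$ at time $\delta$, and an upper bound $\psi$ gives the upper bound $T^+_\delta\psi$, where
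\begin{align*}
T^-_\delta\psi(y)&=\max\Big\{\psi(y),\ \sup_{\lambda<c}\ \min_{0\le d\le V\delta}\big[\psi(y-d)-\oR(\lambda)d+m\lambda\delta\big]\Big\},\\
T^+_\delta\psi(y)&=\min\Big\{\psi(y)+mc\delta,\ \inf_{\lambda<c}\ \max_{0\le d\le V\delta}\big[\psi(y-d)-\oR(\lambda)d+m\lambda\delta\big]\Big\}.
\end{align*}
By compactness, finitely many $x$ and $\lambda$ suffice for any given precision.

Both operators are monotone, commute with translations and with the addition of constants, and satisfy $0\le T^\pm_\delta\psi-\psi\le mc\delta$. For smooth $\psi$ and $\rho=-\psi'(y)$, the quotients $(T^\pm_\delta\psi-\psi)(y)/\delta$ converge to
\[
\max\Big\{0,\sup_{\lambda<c}[m\lambda-V(\oR(\lambda)-\rho)^+]\Big\}\quad\text{and}\quad\min\Big\{mc,\inf_{\lambda<c}[m\lambda+V(\rho-\oR(\lambda))^+]\Big\}.
\]
Both limits equal $f(\rho)$, because $f$ is nondecreasing and $V$-Lipschitz. Monotone, stable and consistent schemes converge to the viscosity solution \cite{bs}, so $(T^\pm_{s/k})^k\psi\to S_s\psi$ locally uniformly. Iterate the one-step bounds $k$ times and let $k\to\infty$. Uniformity in $s$ follows from \eqref{mart}, since jump rates are bounded.

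Assumption \eqref{dense} was used only for the first entry of $T^+_\delta$. Without that entry, the scheme is consistent with a flux that agrees with $f$ below $\rho_c$. This proves the last assertion.
\end{proof}

\section{Proof of necessity in Theorem \ref{th:main}}\label{sec:nec}

\begin{lemma}\label{lem:nec}
For every $\rho\in(0,\rho_c)$ there is $s>0$ such that, for large $N$ and all $\eta_0$,
\[
\Exp\Gamma(0,sN)\le mcsN+\sum_{x=-N}^0\eta_0(x)-\rho N .
\]
\end{lemma}

\begin{proof}
As $v\downarrow0$, we have $(f^*(v)-mc)/v\to-\rho_c$. Choose $v,\kappa>0$ such that $s=(1-\kappa)/v$ satisfies $s(f^*(v)-mc)<-\rho$. Since $\Exp\Gamma(0,sN)=O(N)$, it is enough to consider sequences of configurations for which $N^{-1}\sum_{x=-N}^0\eta_0(x)$ has a finite limit $\sigma$.

The current $\Gamma(0,\cdot)$ can only increase if we empty $(0,\infty)$ and put infinitely many particles at each site of $(-\infty,-N)$. Replace these infinite piles by piles of size $2sN$ on $[-N-D,-N)$, with nothing further left. Since $g(n)\to1$, this alters the input to $[-N,\infty)$ at only $o(N)$ rings, and changes the current by $o(N)$.

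The configuration is now $N$-bounded. By \eqref{green}, its height is asymptotically below a function $\psi$ that equals $\sigma$ on $[-1+\kappa/2,\infty)$. Proposition \ref{prop:hydro} and \eqref{line} give $h^N(x,s)\le\sigma+sf^*(v)+o(1)$ for $x\in[-N^{2/3},0]$. Taking $x$ clean at time $sN$, we get $\Gamma(0,sN)/N\le\sigma+sf^*(v)+o(1)$. The left side is bounded, so we may take expectations.
\end{proof}

If time averages converge, then $\Exp\Gamma(0,t)/t\to mc$. If $\urho<\rho_c$, Lemma \ref{lem:nec} with $\rho\in(\urho,\rho_c)$ excludes this. Since $\eta_t\Rightarrow\mu_c$ implies convergence of time averages, necessity is proved. \qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\emph{Proof of (a).} Let $r<\rho_c$ attain the infimum $v_0$, and put $\Delta=\rho_c-r$. Then
\[
0<v_0\le m,\qquad mc-f(r)=v_0\Delta,\qquad f^*(v_0)=mc-v_0\rho_c .
\]
Since $f'>0$ on $[0,\rho_c)$, we can choose $\rho_1>\rho_c$ so large that $f$ lies above its chord on $[r,\rho_1]$. For $\kappa\in(0,1/2]$ and $y\ge0$, define
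\[
\Psi_\kappa(y)=\min\big\{\rho_1y,\ \max[(1-\kappa)\Delta+ry,\ \rho_cy-\kappa\Delta]\big\}\ \ge\ (\rho_c-\kappa\Delta)y .
\]
Let $L=2V/v_0$. Let $H$ be the solution with initial data $\Psi_\kappa(\min(|y|,L))$ for $y\le0$, and $0$ for $y>0$.

By the chord condition, $\min\{mcs-\rho_1y,\ (1-\kappa)\Delta+f(r)s-ry\}$ is a viscosity subsolution. At time $0$ it lies below the data on $[-L,0]$. Hence, with $s_1=(1-\kappa)/v_0$ and $s_2=1/v_0$, comparison and \eqref{line} give
\[
H(0,s_1)\ge mcs_1,\qquad H(0,s_2)\le\Psi_\kappa(1)+s_2f^*(v_0)=mcs_2-\kappa\Delta .
\]
Therefore
\begin{equation}\label{dip}
H(0,s_2)-H(0,s_1)\le f(r)(s_2-s_1).
\end{equation}

Put $\kappa_k=1/(k+1)$ and $N_0=0$, and let $\eta_0=0$ on $[0,\infty)$. For $LN_{k-1}<n\le LN_k$, set
\[
\eta_0(-n)=\lfloor N_k\Psi_{\kappa_k}(n/N_k)\rfloor-\lfloor N_k\Psi_{\kappa_k}((n-1)/N_k)\rfloor .
\]
We choose the $N_k$ successively, with $N_k/N_{k-1}\to\infty$. The configuration is bounded by $\rho_1+1$. Its averages at $n=LN_k$ tend to $\rho_c$. Moreover $\Psi_\kappa(y)=\rho_1y$ on a neighbourhood of $0$ that does not depend on $\kappa$. With the lower bound on $\Psi_\kappa$, this gives $\urho=\rho_c$.

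Take $N_k$ large enough given the earlier blocks. By Lemma \ref{lem:local}, Proposition \ref{prop:hydro} and \eqref{dip}, the average of $\phi(0,\cdot)$ over $[s_1N_k,s_2N_k]$ is then at most $f(r)/m+1/k$, whatever the later blocks are. Thus $\liminf_t\phi(0,t)\le f(r)/m<c$, and $\eta_t\not\Rightarrow\mu_c$.

\medskip\noindent
\emph{Proof of (b).} Start with the configuration on the negative half-line that has $\lfloor\rho_cn\rfloor$ particles in $[-n,-1]$ for each $n$. Choose $N_k$ with $N_k/N_{k-1}\to\infty$ and $\alpha(-N_k)\to c$. Put $\kappa'=\kappa/\rho_c$, and for each large $k$ move all particles of $[-(1+\kappa')N_k,-N_k)$ to $-N_k$. The result satisfies $\urho=\rho_c$ and the growth bound.

Let $N=N_k$, $\tau=\kappa'N/(2V)$ and $\pi=1/(mG(0))<1$. By Lemma \ref{lem:local}, up to time $\tau$ we may ignore the particles to the left of $-N$. Apply \eqref{balance} with $T$ the hitting time of $-N$; the contribution of $\{T=\infty\}$ to the first term is zero. This gives
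\[
\Exp u(z,\tau)\le\pi c\tau+o(N)\qquad\text{for }\sqrt N\le z+N\le2\sqrt N .
\]
The average of $\Exp\Gamma(z,\tau)$ over these $z$ is $m$ times that of $\Exp u(z,\tau)$, up to $o(N)$. So one of them satisfies $\Exp\Gamma(z,\tau)\le\pi mc\tau+o(N)$.

Apply Lemma \ref{lem:nec} at time $\tau$, with $N'=|z|-1$ in place of $N$. By conservation of mass in $(z,0]$,
\[
\Exp\Gamma(0,\tau+sN')\le mc(\tau+sN')-(1-\pi)mc\tau+(\rho_c-\rho)N+o(N).
\]
For $\rho$ close to $\rho_c$, this excludes $\Exp\Gamma(0,t)/t\to mc$. \qed

\section{The lower bound}\label{sec:lower}

We first show that a nearly critical current in a macroscopic box forces $\phi(0,t)$ to be nearly critical. We then show that either such a box exists, or a large condensate sits just to the left of the origin and supplies the current at a smaller scale.

\subsection{Dispersion of holes}

This subsection does not use \eqref{dense}.

\begin{proposition}\label{prop:holes}
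Let $0<\lambda<\theta<c$. There is $\delta>0$, independent of $\Lambda$, with the following property. Let $\zeta_0\le\xi_0$ be random configurations that differ only on $[-\Lambda N,\sqrt N]$, where $\xi_0$ has law $\mu_\theta$. Then
\[
\Exp[\alpha(0)g(\zeta_N(0))]\ge\lambda-\Prob(|\xi_0-\zeta_0|>\delta N)-o(1).
\]
\end{proposition}

The proof needs an estimate on the high piles that a path can meet. Put $K=\lceil\sqrt{\log N}\rceil$ and $\tau=\lceil\log^8N\rceil$. A \emph{skeleton} is a sequence $(y_j)_{0\le j\le N/\tau}$ in $\tau\Z$ with $|y_0|\le2\Lambda N$ and $|y_{j+1}-y_j|\le5D\tau$.

\begin{lemma}\label{lem:piles}
Let $(\xi_t)$ be stationary with law $\mu=\mu_\theta$, $\theta<c$. W.h.p., for every skeleton,
\[
\mathrm{Leb}\{t\le N:\ \xi_t(x)\ge K\text{ for some }|x-y_{\lfloor t/\tau\rfloor}|\le5D\tau\}\le N/\log^3N .
\]
\end{lemma}

\begin{proof}
Fix $\theta<\theta'<\theta''<c'<c$, and $k_0$ with $cg(k_0)\ge c'$. Let $L=\lfloor\ell\rfloor$. For $k\le K$, define
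\[
E_k(x)=\Big\{\xi(x)\ge k,\ \ \sum_{y=x+1}^{x+L}\alpha(y)g(\xi(y))\le\theta'L+K-k\Big\}.
\]
By the inequalities of Hoeffding and Markov, w.h.p.\ the sum is at most $\theta'L$ for all $|x|\le CN$, except during a set of times of measure at most $1$. So we may replace $\{\xi(x)\ge K\}$ by $E_K(x)$.

Let $\chi$ be a local function with $\int\chi^2d\mu=1$, and let $\xi^{x,y}=\xi-\delta_x+\delta_y$. We use the identity
\[
\int\alpha(x)g(\xi(x))F(\xi-\delta_x)\,d\mu=\theta\int F\,d\mu .
\]
It shows that
\[
\mathcal D_{x,y}:=\int\alpha(x)g(\xi(x))[\chi(\xi^{x,y})-\chi(\xi)]^2d\mu=\theta\int[\chi(\xi+\delta_y)-\chi(\xi+\delta_x)]^2d\mu .
\]
The Dirichlet form is $\mathcal D(\chi)=\frac12\sum_{x,y}p(y-x)\mathcal D_{x,y}$. Put $d_x=L^{-1}\sum_{y=x+1}^{x+L}\mathcal D_{x,y}$. The support of $p$ generates $\Z$, so Cauchy--Schwarz along paths gives $\sum_xd_x\le CL^2\mathcal D(\chi)$.

Let $a_k=\int_{E_k(x)}\chi^2d\mu$. If $\xi\in E_k(x)$ and $x<y\le x+L$, then $\xi^{x,y}\in E_{k-1}(x)$. Compare $\chi(\xi)$ with $\chi(\xi^{x,y})$ in $L^2$, average over $y$, and use the identity above. For $k_0<k\le K$ and large $N$, this gives
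\[
\sqrt{c'a_k}\le\Big(\int_{E_{k-1}(x)}\frac1L\sum_{y=x+1}^{x+L}\alpha(y)g(\xi(y))\,\chi^2d\mu\Big)^{1/2}+\sqrt{d_x}\le\sqrt{\theta''a_{k-1}}+\sqrt{d_x}.
\]
Hence $a_K\le Ce^{-K/C}+Cd_x$. Fix a skeleton, and let $W_t$ be the sum of the indicators of $E_K(x)$ over $|x-y_{\lfloor t/\tau\rfloor}|\le5D\tau$. Then
\[
\int W_t\chi^2d\mu\le C\tau e^{-K/C}+C_1L^2\mathcal D(\chi).
\]

The Feynman--Kac bound \cite[Appendix 1, Section 7]{kl}, which does not require reversibility, states that
\[
\log\Exp\exp\Big(b\int_0^NW_t(\xi_t)\,dt\Big)\le\int_0^N\sup_\chi\Big\{b\int W_t\chi^2d\mu-\mathcal D(\chi)\Big\}dt .
\]
Take $b=1/(C_1L^2)$. Since $\tau e^{-K/C}=o(\log^{-3}N)$, we obtain
\[
\Prob\Big(\int_0^NW_t(\xi_t)\,dt>\frac N{2\log^3N}\Big)\le\exp\Big(-\frac N{C\log^7N}\Big).
\]
There are at most $\exp(CN/\log^8N)$ skeletons, so a union bound concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holes}]
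Since $\oR$ is nowhere affine, there are $\lambda=\lambda_1<\lambda_2<\lambda_3=\theta$ such that the points $(\lambda_i,\oR(\lambda_i))$ are not collinear. Choose $\delta>0$ such that no real numbers $d,e$ satisfy
\begin{equation}\label{noncol}
|m\lambda_i-\oR(\lambda_i)d-e|\le2\delta\qquad(i=1,2,3).
\end{equation}
Construct stationary processes $\xi^1\le\xi^2\le\xi^3=\xi$ with laws $\mu_{\lambda_i}$. We work on the event $|\xi_0-\zeta_0|\le\delta N$. It suffices to prove that w.h.p.\ $\zeta_N(0)\ge\xi^1_N(0)$.

Until Step 3, holes and extras are those of $\zeta$ relative to $\xi^1$. We stop all processes if $\xi$ exceeds $\ell$ somewhere in $[-CN,CN]$; w.h.p.\ this does not happen before time $N$.

\emph{Step 1: labels.} Choose $L_1\ge D$ with the following property. From any two sites within distance $D$, there are paths with steps in the support of $p$ that reach a common site and stay within $L_1$ of both starting sites.

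Label the holes. When one of several holes at a site jumps or meets an extra, choose its label uniformly. At an annihilation, delete a label chosen uniformly among all those within distance $2L_1$. If the deleted label is not the one involved in the annihilation, the latter takes its place; call this a swap. The position $X_t$ of a surviving label always satisfies $\zeta_t(X_t)<\xi^1_t(X_t)$.

Every annihilation within distance $2L_1$ of a label deletes it with probability at least $1/(C\ell)$. There are at most $\delta N$ labels. So w.h.p.\ no surviving label undergoes more than $\log^4N$ swaps. Also, w.h.p.\ no surviving label moves more than $3D\tau$ during a time interval $[j\tau,(j+1)\tau]$. Each such label therefore follows a skeleton. By Lemma \ref{lem:piles}, it spends time at most $N/\log^3N$ within distance $L_1$ of sites where $\xi\ge K$.

\emph{Step 2: a surviving label is rarely near an extra.} Call a time \emph{favourable} for a label if there is an extra within distance $D$ of it, and $\xi<K$ within distance $L_1$ of it. At such a time, take paths from the label and from the extra, each ending at its first visit to a common site.

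Prescribe $CK$ rings, with marks below $cg(1)$, that empty the successive sites of the first path along that path, and then do the same for the second path. Forbid all other rings within distance $L_1+D$ for one unit of time. This event has probability at least $e^{-CK\log K}$. On it an annihilation occurs within distance $2L_1$ of the label, since otherwise a hole and an extra would end at the same site.

So, for large $N$, the label is deleted within unit time with conditional probability at least $N^{-1/3}$. By the strong Markov property and a union bound, w.h.p.\ the favourable times of every surviving label are covered by $\sqrt N$ unit intervals.

With Step 1, every surviving label spends time at most $2N/\log^3N$ within distance $D$ of an extra. Rings within distance $D$ of a label occur at rate $2D+1$. Hence w.h.p.\ at most $CN/\log^3N$ of them occur during those times, for every label. Apart from swaps, extras cross the path of the label only at such rings. Each ring or swap produces at most $C\ell$ crossings. The total number of crossings by extras is therefore $o(N)$.

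\emph{Step 3: three currents.} Suppose a surviving label has $X_N=0$. For a process $\omega$, let $F(\omega)$ be the net number of its particles that pass from $(-\infty,X_t]$ to $(X_t,\infty)$ during $[0,N]$, including passages caused by the motion of $X$. By conservation of mass and \eqref{lln},
\[
F(\xi^i)=m\lambda_iN-\oR(\lambda_i)|X_0|+o(N).
\]
The difference $F(\zeta)-F(\xi^i)$ is the net passage of extras of $\zeta$ relative to $\xi^i$, minus that of holes. These extras are among the extras relative to $\xi^1$, so the crossing bound of Step 2 applies to them, and they contribute $o(N)$. There are at most $\delta N$ holes, and each contributes $-1$, $0$ or $1$. Thus \eqref{noncol} holds with $d=|X_0|/N$ and $e=F(\zeta)/N$, a contradiction.
\end{proof}

\subsection{From averaged currents to the rate at the origin}

In this subsection and the next two, we assume \eqref{dense} and fix a small $\eps>0$.

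\begin{lemma}\label{lem:box}
There is $\eps_1>0$ with the following property, for every $\Lambda$. For any sequence of processes with at most $\Lambda n$ particles,
\[
\liminf_{n\to\infty}\frac1{3Vn^2}\sum_{x=-3Vn}^0\int_0^n\phi(x,t)\,dt\ge c-\eps_1\quad\Longrightarrow\quad\liminf_{n\to\infty}\phi(0,2n)\ge c-\eps .
\]
\end{lemma}

\begin{proof}
Take $\lambda=c-\eps/2$, $\theta=c-\eps/4$, and $\delta$ as in Proposition \ref{prop:holes}. Let $\xi$ be stationary with law $\mu_\theta$, and let $\bar\eta$ start from $\eta_0\vee\xi_0$. Use \eqref{neck} with $I=[x-\kappa n,x+\kappa n]$, average over $x$, and let $\kappa\to0$. This shows that the space-time average in the statement, computed for $\bar\eta$, is at most $c+o(1)$.

Since $[g(\xi)-g(\eta)]^+\le g(\bar\eta)-g(\eta)$, the average of $\Exp[g(\xi)-g(\eta)]^+$ is at most $\eps_1/c+o(1)$. Now use Lemma \ref{lem:rate}(i) and the uniform tails of $\mu_\theta$. If $\eps_1$ is small and $n$ is large, there is $t\le n$ with
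\[
\Exp\sum_{x=-3Vn}^{\sqrt n}(\xi_t(x)-\eta_t(x))^+\le\eps\delta n/4 .
\]
At time $t$, start $\zeta$ from $\eta_t\wedge\xi_t$ on $[-3Vn,\sqrt n]$, and from $\xi_t$ elsewhere. By Lemma \ref{lem:local} and attractiveness, w.h.p.\ $\zeta_{2n}(0)\le\eta_{2n}(0)$. Apply Proposition \ref{prop:holes} with $N=2n-t$, and Markov's inequality.
\end{proof}

Call a sequence of $N$-bounded configurations carried by $(-\infty,0]$ \emph{regular} if $p(z)=0$ for all $z\ge2$, or if their largest occupation number is $o(N)$. Along a subsequence, the functions $N^{-1}\sum_{x>yN}\eta_0(x)$ converge at continuity points to a nonincreasing function $M(y)$. For small $\beta>0$, put
\[
\psi(y)=\frac1\beta\int_y^{y+\beta}M,\qquad H(y,s)=S_s\psi(y).
\]
By \eqref{green}, $h^N(x,0)\le\psi(x/N-2\beta)+o(1)$. For a regular sequence we also have $h^N(x,0)\ge\psi(x/N+\beta)-o(1)$. Indeed, either $mG\le1$, or the summable error in \eqref{green} is multiplied by $o(N)$. Proposition \ref{prop:hydro} therefore gives
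\begin{equation}\label{sandwich}
H(x/N+\beta,s)-o(1)\le h^N(x,s)\le H(x/N-2\beta,s)+o(1).
\end{equation}

Call a triple $(v,r,\rho_0)$ \emph{admissible} if $0<v\le V$, $r\le\rho_0<\infty$, $r$ maximizes $f(\rho)-v\rho$ over $\rho\ge0$, and
\[
f(r)\ge m(c-\eps_1/2),\qquad\gamma:=f(r)+v(\rho_0-r)-mc>0 .
\]
An admissible triple with $\rho_0\le\urho$ exists in each of the following cases.
\begin{itemize}
\item (H) holds and $\urho\ge\rho_c$, with $\rho_c<\infty$. Take $\rho_0=\rho_c$ and $v$ slightly above $v_0$. Then $r<\rho_c$ and $\gamma>0$. As $v\downarrow v_0$ we have $r\to\rho_c$, since any other limit point would attain the infimum in (H).
\item $\urho=\rho_c=\infty$. Take $v$ small and then $\rho_0$ large.
\item (H) fails and $\urho>\rho_c$. Take $v=v_0>0$, $r=\rho_c$, and any finite $\rho_0\in(\rho_c,\urho]$.
\end{itemize}

\begin{lemma}\label{lem:bulk}
Consider a regular sequence as above. Let $0<a<1/4$, and let $\beta$ be small enough in terms of $a$, $\Lambda$, $\eps_1$ and, in (ii), the triple.
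\begin{itemize}
\item[(i)] If $\partial_sH\ge m(c-\eps_1/2)$ a.e.\ on $[-a,-\beta]\times[1-a,1]$, then $\liminf\phi(0,N)\ge c-\eps$.
\item[(ii)] The hypothesis of (i) holds if, for an admissible triple, $M(y)\ge\rho_0|y|$ on $[-2V,-v/4]$ and
\begin{equation}\label{nowall}
H(-a,1-a)<mc(1-a)+\gamma/2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $n=aN/(3V)$, $s_1=1-2n/N$ and $s_2=1-n/N$. By \eqref{mart} and \eqref{sandwich},
\[
\frac m{N^2}\sum_{x=-aN}^0\int_{s_1N}^{s_2N}\phi(x,t)\,dt\ge\int_{-a}^0[H(y+\beta,s_2)-H(y-2\beta,s_1)]\,dy-o(1).
\]
Since $0\le H\le\Lambda$, the last integral is at least $m(c-\eps_1/2)a(s_2-s_1)-C(1+\Lambda)\beta$. Apply Lemma \ref{lem:box} from time $s_1N$.

(ii) Let $\Phi(y,s)=H(y,s)+ry-f(r)s$. Take $(y,s)\in[-a,0]\times[1-a,1]$, and $y'<y$ close to $y$. By \eqref{line}, $\Phi\ge\Phi(y,s)$ on the segment joining $(y-vs,0)$ to $(y,s)$.

The function $H-mcs$ is nonincreasing in both variables, so \eqref{nowall} gives
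\[
\Phi(y,s)\le mcs+\gamma/2-f(r)s\le(\rho_0-r)vs-\gamma/4 .
\]
On the other hand, for $z\in[y'-Vs,y-vs]$,
\[
\Phi(z,0)\ge(\rho_0-r)vs-\rho_0\beta\ge\Phi(y,s).
\]
Compare $H$ with the linear solution of slope $-r$ through $(y,s,H(y,s))$, in the part of the domain of dependence of $(y',s)$ that lies to the left of the segment. This gives $\Phi(y',s)\ge\Phi(y,s)$. Hence $-\partial_yH\ge r$ and $\partial_sH\ge f(r)$ almost everywhere in the box.
\end{proof}

\subsection{Condensates near the origin}

\begin{lemma}\label{lem:wall}
Fix an admissible triple. There are $B,J\ge1$ and $b_*\ge2J$ such that $\phi(0,Bb)\ge c-3\eps$ whenever $b\ge b_*$ and $\eta_0$ satisfies one of the following conditions.
\begin{itemize}
\item[(P)] With probability at least $1-\eps$, the walk $\check X$ started at $0$ hits
\[
A=\{x\in[-b,0]:\eta_0(x)\ge2Bb\}
\]
before it enters $(-\infty,-b)$.
\item[(A)] $\displaystyle\sum_{-b\le x<-b/2}\min(\eta_0(x),\lfloor b/J\rfloor)\ge2V\rho_0Bb$.
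\end{itemize}
\end{lemma}

\begin{proof}
Assume (P), and put $\lambda=c-\eps$ and $t=Bb$. With probability tending to one as $b\to\infty$, every site of $A$ keeps at least $t/2$ particles until time $t$, and so emits at rate at least $\lambda$. On this event, outside $A$, $\eta$ dominates the process $\zeta$ that starts empty and in which the sites of $A$ emit at rate $\lambda$ and absorb all arrivals.

The restriction of $\mu_\lambda$ to $\Z\setminus A$ is invariant for this open network \cite[Section 3.2]{b2}. Hence $\zeta$ is stochastically increasing in time and $\Exp\zeta_t(x)\le R(\lambda/c)$. Apply \eqref{balance} to $\zeta$, stopping on $A\cup(-\infty,-b)$. Since $E_0T\le Cb$,
\[
\phi^\zeta(0,t)\ge t^{-1}\Exp u^\zeta(0,t)\ge\lambda(1-\eps)-CR(\lambda/c)/B .
\]
Fix $B>4/v$, $B\ge2$, large enough that the right side exceeds $c-5\eps/2$. This settles (P).

Suppose the assertion for (A) failed along a sequence with $J,b\to\infty$. Put $N=Bb$. By attractiveness, we may keep only $2V\rho_0N$ particles, all in $[-b,-b/2)$, with at most $b/J$ per site. This sequence is regular. Its profile $M$ equals $2V\rho_0$ to the left of $-1/B$, and $0$ to the right of $-1/(2B)$. For $a=1/(4B)$ we have $H(-a,1-a)\le mc(1-a)$. Lemma \ref{lem:bulk} then gives $\liminf\phi(0,N)\ge c-\eps$, a contradiction.
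\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}

Assume (G) and $\urho\ge\rho_c$. Given a finite $\rho_1\le\urho$, put $\Lambda=2V(1+\rho_1)$. Among the particles of $\eta_0$ in $[-\Lambda N,0]$, keep at most $\Lambda N$, those closest to the origin, and discard all other particles. By attractiveness, it suffices to prove lower bounds for this truncated process. It also suffices to do so along a subsequence of any given sequence of times $N\to\infty$.

The truncated sequence is regular, and $M(y)\ge\rho_1|y|$ on $[-2V,0]$. Comparison with a linear solution and \eqref{sandwich} give
\begin{equation}\label{floor}
h^N(x,s)\ge f(\rho_1)s-2\rho_1\beta-o(1)\qquad(-N/2\le x\le N^{1/3},\ s\le1).
\end{equation}
Also $h^N(0,0)\to0$ by \eqref{green}, because $\eta_0$ is fixed. Thus $\liminf_tt^{-1}\Exp u(0,t)\ge f(\rho_1)/m$. Letting $f(\rho_1)$ approach $mc$ and using Lemma \ref{lem:rate} proves (a).

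If $\urho=\orho=\rho_c<\infty$, take $\rho_1=\rho_c$. Then $M(y)=\rho_c|y|$ on $[-2V,0]$, so $\partial_sH=mc$ on the box of Lemma \ref{lem:bulk}(i). Lemmas \ref{lem:bulk} and \ref{lem:rate} give convergence.

In the remaining cases of (b) and (c), fix an admissible triple with $\rho_0\le\urho$, and take $B,J,b_*$ from Lemma \ref{lem:wall}. From now on, $C$ depends only on the model, $\eps$ and these choices. Choose $a<1/(8B)$ small, as specified below. Then choose a finite $\rho_1\in[\rho_0,\urho]$ with $f(\rho_1)\ge mc-\eps^2\gamma$. Finally choose $\beta<a$ small enough for Lemma \ref{lem:bulk}, with $2\rho_1\beta\le\eps^2\gamma$.

If \eqref{nowall} holds, Lemma \ref{lem:bulk} gives $\liminf\phi(0,N)\ge c-\eps$. Suppose it fails. Set
\[
b_j=2^{-j}\cdot2aN,\qquad t_j=N-Bb_j\qquad(0\le j\le k),
\]
where $k$ is the last index with $b_k\ge b_*$. Let $\mathcal B$ be the event that, for every $j\le k$, the configuration $\eta_{t_j}$ satisfies neither (P) nor (A) with $b=b_j$. By the Markov property at the first $t_j$ at which one of them holds,
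\begin{equation}\label{success}
\phi(0,N)\ge(c-3\eps)(1-\Prob(\mathcal B)).
\end{equation}
We show that $\Prob(\mathcal B)$ is small.

\emph{On $\mathcal B$ there is little mass outside a few piles.} Let $A_j$ be the set $A$ of Lemma \ref{lem:wall} at time $t_j$ and scale $b_j$. Let $w_j$ be the number of particles in $[-b_j,0]\setminus A_j$ at time $t_j$. On $\mathcal B$ we have $|A_j|<J_0$, by \eqref{hit}. For $j<k$, we split $w_j$ into three parts.
\begin{itemize}
\item Since (A) fails, at most $C$ sites of $[-b_j,-b_{j+1})$ hold $\lfloor b_j/J\rfloor$ particles or more. So this interval contributes at most $Cb_j$.
\item The sites of $A_{j+1}\setminus A_j$ contribute at most $2Bb_jJ_0$.
\item Particles leave $[-b_{j+1},0]\setminus(A_j\cup A_{j+1})$ through at most $C$ sites. So this set contributes at most $w_{j+1}+C\Pi_j$, where $\Pi_j$ is the largest number of rings at a site of $[-b_j,0]$ during $[t_j,t_{j+1}]$.
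\end{itemize}
We have $\Exp\Pi_j\le Cb_j$ and $w_k\le Cb_*^2$. Summing over $j$ gives
\begin{equation}\label{mass}
\Exp[w_0\mathbf 1_{\mathcal B}]\le CaN+O(1).
\end{equation}

\emph{On $\mathcal B$ the height at the origin is too large.} Let $s_0=t_0/N\le1-a$. Since \eqref{nowall} fails and $H-mcs$ is nonincreasing in both variables, \eqref{sandwich} gives
\[
h^N(x,s_0)\ge mcs_0+\gamma/2-o(1)\qquad(-b_0-D\le x<-b_0).
\]
By \eqref{floor}, $h^N(x,s_0)\ge mcs_0-2\eps^2\gamma-o(1)$ throughout $[-N/2,N^{1/3}]$.

Apply \eqref{riesz} to $\eta_{t_0}$ at $x=0$, stopping on $A_0$ or on leaving $[-b_0,N^{1/4}]$. On $\mathcal B$, condition (P) fails, so the walk exits on the left with probability at least $\eps-o(1)$. The sum in \eqref{riesz} has expectation at most
\[
G(0)w_0+\sum_{y>0}G(-y)\eta_{t_0}(y).
\]
The last term is $o(N)$, by \eqref{green} and the tightness given by \eqref{upper}. Therefore
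\[
h^N(0,s_0)\ge mcs_0-2\eps^2\gamma+\mathbf 1_{\mathcal B}\,(\eps\gamma/2-Cw_0/N)-o(1).
\]
On the other hand, \eqref{neck} with a large fixed interval $I$ gives $\Exp h^N(0,s_0)\le mcs_0+o(1)$. Take expectations and use \eqref{mass}:
\[
\Prob(\mathcal B)\,\eps\gamma/2\le2\eps^2\gamma+Ca+o(1).
\]
The constant $C$ does not depend on $a$, so we may require $Ca\le\eps^2\gamma$. Then $\Prob(\mathcal B)\le6\eps+o(1)$, and \eqref{success} gives $\liminf\phi(0,N)\ge c-9\eps$. Since $\eps$ is arbitrary, Lemma \ref{lem:rate} concludes. \qed

\subsection{Proof of Theorem \ref{th:sparse}}

Fix $\eps>0$. There are $0<v\le V$, $r<\rho_c$ and a finite $\rho_0\in[r,\urho]$ such that $r$ maximizes $f(\rho)-v\rho$ on $[0,r]$, and
\[
\theta:=f(r)/m\ge c-\eps,\qquad f(r)+v(\rho_0-r)>mc .
\]
Under (H), use the triples found above. Otherwise take $v=v_0/2$, $\rho_0>\rho_c$, and a maximizer $r$ on $[0,r']$, with $r'<\rho_c$ close to $\rho_c$. Choose $0<v'<v$ such that $\gamma':=f(r)+v'(\rho_0-r)-mc>0$.

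Let $\xi$ be stationary with law $\mu_\theta$, and let $\sigma\le\xi$ start from the restriction of $\xi_0$ to $[-3VN,-v'N]$. The initial profile of $\sigma$ has slopes in $[-r,0]$, so Proposition \ref{prop:hydro} applies without \eqref{dense}. The limit satisfies
\[
H(y,s)=f(r)s-r(y+v')\qquad\text{for }-V\le y\le vs-v',\ s\le1 .
\]
Here the lower bound is comparison with a linear solution, and the upper bound is \eqref{line} with the supremum in $f^*$ restricted to $[0,r]$. Hence
\[
\Gamma^\sigma(0,N)=(f(r)-rv')N+o(N).
\]
Also, for small $a>0$, the number of holes of $\sigma$ relative to $\xi$ in $[-2VaN,\sqrt N]$ at time $(1-a)N$ is $o(N)$. By Lemma \ref{lem:local} and Proposition \ref{prop:holes},
\[
\Exp[\alpha(0)g(\sigma_N(0))]\ge c-2\eps-o(1).
\]

It remains to show that w.h.p.\ $\eta_N(0)\ge\sigma_N(0)$. By attractiveness, we may assume that $\eta_0$ is $N$-bounded and carried by $(-\infty,0]$, with $\sum_{x>y}\eta_0(x)\ge\rho_0|y|-o(N)$ for $-3VN\le y\le0$.

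With nearest-neighbour jumps, the discrepancies between $\eta$ and $\sigma$ can be labelled so that their order is preserved and annihilations remove adjacent pairs. The number of extras minus the number of holes to the right of a surviving hole is then constant. If a hole that starts at $y\le-v'N$ is at the origin at time $N$, it follows that
\[
\Gamma^\eta(0,N)-\Gamma^\sigma(0,N)\ge\rho_0|y|-r(|y|-v'N)-o(N)\ge\rho_0v'N-o(N).
\]
That is, $\Gamma^\eta(0,N)\ge(mc+\gamma')N-o(N)$.

By \eqref{sparse}, we can fix $b<0$ with $m\alpha(b)<mc+\gamma'/2$. The walk $\check X$ started at $0$ hits $b$ almost surely. Using successively tightness, \eqref{riesz} and \eqref{mart}, we get
\[
\Gamma^\eta(0,N)/N\le h^N(0,1)+o(1)\le h^N(b,1)+o(1)\le m\alpha(b)+o(1).
\]
So w.h.p.\ there is no such hole. Thus $\liminf\phi(0,N)\ge c-2\eps$, and Lemma \ref{lem:rate} concludes. \qed

\end{document}
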